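\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\REV}{\operatorname{REV}}
\newcommand{\BREV}{\operatorname{BREV}}
\newcommand{\SREV}{\operatorname{SREV}}
\newcommand{\BSPA}{\operatorname{BSPA}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{A Scaling Proof of the Bulow--Klemperer Theorem for Bundling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers $m$ items to an additive bidder with independent values. For
regular items, Huang (2026) proved
\[
 \REV\le\BSPA_2\le2\BREV,
\]
where $\REV$ is the optimal revenue, $\BSPA_2$ is the revenue of a two-bidder
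second-price auction for the grand bundle, and $\BREV$ is the revenue of the
best bundle price. We give a shorter proof that takes no derivatives. Multiply
all values by a common factor $\lambda>1$. Under regularity, the odds of every
increasing event grow by a factor of at least $\lambda$, and one incentive
constraint turns this into the revenue bound. The proof allows atoms and
infinite means, and it also covers a family of correlated values.

For general independent items, we also shorten Huang's proof that $\REV$ is at
most $\frac{\pi^2}{6}\BREV$ plus the revenue from separate selling. A brief
induction takes the place of entropy tensorization.
\end{abstract}

\section{Introduction}

A posted price is the best way to sell one item to one bidder~\cite{Myerson}.
No comparable description is available for several items, even when the bidder
is additive and the values are independent. Much work therefore measures
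simple selling rules against the optimum, either by the fraction of revenue
they keep~\cite{HartNisan,LiYao,BILW} or by the number of extra bidders they
need to catch up~\cite{Eden}.

The model for the second comparison is the theorem of Bulow and
Klemperer~\cite{BK}: for one regular item, a second-price auction with one
extra bidder does at least as well as the optimal auction. Huang~\cite{Huang}
recently showed that, with one original bidder, the same is true for any number
of independent regular items, provided that they are auctioned as one bundle.

In this work, we derive Huang's theorem from an elementary comparison between
a value vector $V$ and its multiple $\lambda V$.

\subsection{Our Results}

Let $D$ be a product distribution of nonnegative item values. The benchmarks
$\REV$, $\SREV$, $\BREV$ and $\BSPA_2$ are defined in
Section~\ref{sec:prelim}. Both theorems below are due to Huang, and our
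contribution is their proofs.

\paragraph{Bundling under Regularity.}
Our main result is a new proof of \cite[Theorem~1.1]{Huang}.

\begin{theorem}[Regular items]\label{thm:regular}
For independent regular items, $\REV(D)\le\BSPA_2(D)\le2\BREV(D)$. The constant
$2$ in $\REV(D)\le2\BREV(D)$ cannot be lowered, even for two items with
atomless values.
\end{theorem}

The same proof applies to some correlated values
(Corollary~\ref{cor:correlated}).

\paragraph{Approximation Using $\SREV$ and $\BREV$.}
We also give a short proof of \cite[Theorem~1.2]{Huang}. It is not needed for
Theorem~\ref{thm:regular}.

\begin{theorem}[General independent items]\label{thm:general}
For arbitrary independent items,
$\REV(D)\le\SREV(D)+\frac{\pi^2}{6}\BREV(D)$.
\end{theorem}

\subsection{Our Techniques}

\paragraph{Setting up.}
Fix a menu. Following~\cite{Huang}, let $w(v)$ be the total value of type $v$
minus its utility from the menu. This is the most that $v$ would pay for the
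grand bundle if the menu were its outside option. The function $w$ is
nondecreasing and is at most the total value.

\paragraph{Scaling all values at once.}
Type $\lambda v$ can copy the choice of type $v$. Doing so multiplies the value
left unallocated by $\lambda$ but does not change the payment $p(v)$. Hence
\[
 (\lambda-1)\,p(v)\le\lambda w(v)-w(\lambda v).
\]
Revenue can thus be large only if $w$ responds weakly to scaling, and
regularity forces it to respond. If an increasing event has probability $a$
under $V$ and $b$ under $\lambda V$, then $\lambda a-b\le(\lambda-1)ab$
(Lemma~\ref{lem:scaling}). For the event $\{w>t\}$, the left side integrates
over $t$ to the expectation of $\lambda w(V)-w(\lambda V)$. The product $ab$ on
the right is the probability that two independent bids both exceed $t$, so it
integrates to a second price.

\paragraph{Comparison with the original proof.}
Huang charges the variation $\frac12\E|w(V)-w(V')|$ to unallocated value, item
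by item. He shows that $w$ is concave and bounds its one-sided partial
derivatives by the allocation. He then proves a one-dimensional variation
inequality for concave functions, by differentiating the quantile function and
integrating by parts, and sums it over the items
\cite[Lemmas~3.1--3.3]{Huang}.

Our proof of Theorem~\ref{thm:regular} needs no concavity of $w$, no
derivatives, no variation functional and no item-by-item accounting of the
mechanism. The mechanism enters through the one displayed inequality, and the
distribution through one lemma about two probabilities. From~\cite{Huang} we
keep the function $w$, the reduction to bounded $w$, and the tight example. We
also keep the standard device of changing one coordinate at a time, which here
becomes a union bound.

\paragraph{General distributions.}
For Theorem~\ref{thm:general} we follow Huang's outline and simplify its main
step. He uses cumulative entropy and the tensorization of functional entropy
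\cite[Lemmas~4.1--4.2 and Appendix~B]{Huang}. An inequality for decreasing
sets, proved by a short induction, is enough (Lemma~\ref{lem:zeroing}).

\subsection{Related Work}

The study of competition complexity with several items began
with~\cite{Eden}. For regular items, Feldman, Friedler and
Rubinstein~\cite{FFR} recover a $1-\varepsilon$ fraction of $\REV$ by bundling
with $O_\varepsilon(1)$ bidders. Beyhaghi et al.~\cite{Beyhaghi} prove
$\REV\le48\BSPA_2$ and pose the question that Theorem~\ref{thm:regular}
settles. Huang's is the only earlier proof of that theorem that we know.

For general items, the better of separate selling and bundling was shown to be
a $6$-approximation in~\cite{BILW} and a $5.2$-approximation in~\cite{MSL}.
Theorem~\ref{thm:general} gives $1+\pi^2/6$. Giannakopoulos and Hahn~\cite{GH}
have since reached $2.5$ by Lagrangian duality.

Our ingredients have classical relatives. Armstrong~\cite{Armstrong} uses
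incentive constraints along rays. Lemma~\ref{lem:scaling} is an analogue of the
Moore--Shannon inequality for relay networks~\cite{MooreShannon} and of closure
theorems in reliability theory~\cite{BEM}. In logarithmic coordinates, it
corresponds to the isoperimetric inequality for products of logistic measures
under uniform enlargement; see~\cite{Bobkov,BobkovHoudre}. Feng and
Jin~\cite{FengJin} prove essentially its special case for order statistics.
Lemma~\ref{lem:zeroing} is an edge-isoperimetric inequality, which also follows
from the Loomis--Whitney inequality~\cite{LW} for product measures. We claim no
novelty for the two lemmas as probability statements, and we prove both from
scratch.

\section{Preliminaries}\label{sec:prelim}

The bidder's values are $V=(V_1,\ldots,V_m)\sim D$, and $S:=\sum_jV_j$. A prime
marks an independent copy. A Borel set $A\subseteq\R_+^m$ is \emph{increasing}
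if it contains every vector that is coordinatewise at least one of its members.
It is \emph{decreasing} if its complement is increasing.

A truthful, individually rational mechanism is a menu of options $(y,c)$,
including $(0,0)$, where $y\in[0,1]^m$ lists allocation probabilities and $c$
is a price. Type $v$ picks an option $(x(v),p(v))$ that maximizes
$y\cdot v-c$. As usual, and as in~\cite{Huang}, we may take the menu to be
closed and its prices to be nonnegative. The supremum of $\E[p(V)]$ over menus
is $\REV(D)$.

For $v\in\R_+^m$, total value minus utility is
\begin{equation}\label{eq:w}
 w(v):=\min_{(y,c)\text{ in the menu}}\Bigl\{c+\sum_j(1-y_j)v_j\Bigr\},
\end{equation}
and the minimum is attained at $(x(v),p(v))$. Thus $w$ is continuous and
nondecreasing, and $0\le w(v)\le\sum_jv_j$.

To bound $\REV(D)$, it suffices to consider menus for which $w$ is bounded.
Indeed, add the grand bundle at price $M$, and let a type switch to it only if
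it strictly gains. Then $w\le M$, and the new revenue is at least
$\E[\min\{p(V),M\}]$, which tends to $\E[p(V)]$ as $M\to\infty$.

\paragraph{Simple Auctions and Revenue Benchmarks.}
Put $r_j:=\sup_{t\ge0}t\Pr[V_j\ge t]$, assumed finite, and
\[
 \SREV(D):=\sum_jr_j,\qquad
 \BREV(D):=\sup_{t\ge0}t\Pr[S\ge t],\qquad
 \BSPA_2(D):=\E[\min\{S,S'\}].
\]

\paragraph{Regularity.}
For $X\sim F$ and $0<q<1$, let $v_F(q):=\sup\{t\ge0:\Pr[X\ge t]\ge q\}$. This
function is nonincreasing, and $v_F(U)\sim F$ when $U$ is uniform on $(0,1)$.
We call $F$ \emph{regular} if $R(q):=qv_F(q)$ is concave. In that case, for
$q<\hat q<z<1$, concavity and $R(z)\ge0$ give
$R(\hat q)\ge\frac{z-\hat q}{z-q}R(q)$. Letting $z\uparrow1$ shows that
\begin{equation}\label{eq:odds}
 v_F(q)\cdot\frac{q}{1-q}\quad\text{is nondecreasing in }q.
\end{equation}

\section{Competition Complexity of Bundling under Regularity}
\label{sec:regular}

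We first prove Theorem~\ref{thm:regular} and then note what else the proof
covers.

\subsection{The Regular Comparison}

The inequality in the following lemma can be rewritten as
$b(1-a)\ge\lambda a(1-b)$. It says that scaling by $\lambda$ multiplies the
odds of an increasing event by at least $\lambda$.

\begin{lemma}[Scaling]\label{lem:scaling}
Let $V$ have independent regular coordinates, let $A$ be increasing, and let
$\lambda>1$. Then $a:=\Pr[V\in A]$ and $b:=\Pr[\lambda V\in A]$ satisfy
\begin{equation}\label{eq:scaling}
 b-a\ge(\lambda-1)\,a(1-b).
\end{equation}
\end{lemma}

\begin{proof}
\emph{One item.} Let $V\sim F$, and assume $a>0$, since otherwise the claim is
trivial. The quantiles $q$ with $v_F(q)\in A$ form an initial interval of
$(0,1)$ of length $a$. Those with $\lambda v_F(q)\in A$ form an initial interval
of length $b$. For $0<q<a$, the quantile
$\hat q:=\lambda q/(1+(\lambda-1)q)$ has $\lambda$ times the odds of $q$,
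so~\eqref{eq:odds} gives $\lambda v_F(\hat q)\ge v_F(q)$. Hence
$\lambda v_F(\hat q)\in A$, and $b\ge\hat q$. Letting $q\uparrow a$ gives
$b\ge\lambda a/(1+(\lambda-1)a)$, which is~\eqref{eq:scaling}.

\emph{Several items.} Walk from $H_0=V$ to $H_m=\lambda V'$ through
\[
 H_j:=(\lambda V'_1,\ldots,\lambda V'_j,V_{j+1},\ldots,V_m).
\]
Given the $m-1$ coordinates shared by $H_{j-1}$ and $H_j$, the corresponding
section of $A$ is increasing, and the remaining coordinates $V_j$ and
$\lambda V'_j$ are independent. Averaging the one-item case therefore gives
\[
 \Pr[H_j\in A]-\Pr[H_{j-1}\in A]
 \ge(\lambda-1)\Pr[H_{j-1}\in A,\ H_j\notin A].
\]
Sum over $j$. The left side telescopes to $b-a$. The probabilities on the right
add up to at least $\Pr[H_0\in A,\ H_m\notin A]=a(1-b)$, because a walk that
starts in $A$ and ends outside it must leave $A$ at some step.
\end{proof}

We apply the lemma to the level sets of $w$.

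\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:regular}]
Fix a menu with bounded $w$, and fix $\lambda>1$. Using the option chosen by
$v$ in the minimum~\eqref{eq:w} for $\lambda v$ gives
$w(\lambda v)\le p(v)+\lambda(w(v)-p(v))$, that is,
\[
 (\lambda-1)\,p(v)\le\lambda w(v)-w(\lambda v).
\]
Let $a_t:=\Pr[w(V)>t]$ and $b_t:=\Pr[w(\lambda V)>t]$. The set $\{w>t\}$ is
increasing, so~\eqref{eq:scaling} gives
$\lambda a_t-b_t\le(\lambda-1)a_tb_t$. Taking expectations,
\[
 \E[p(V)]\le\int_0^\infty\frac{\lambda a_t-b_t}{\lambda-1}\,dt
 \le\int_0^\infty a_tb_t\,dt
 =\E[\min\{w(V),w(\lambda V')\}]
 \le\lambda\,\E[\min\{S,S'\}].
\]
Letting $\lambda\downarrow1$ proves $\REV(D)\le\BSPA_2(D)$.

Finally, $\min\{S,S'\}\le S'\one_{\{S\ge S'\}}+S\one_{\{S'\ge S\}}$. Each term
is the revenue from posting an independent random price for the bundle, so each
has expectation at most $\BREV(D)$. Thus $\BSPA_2(D)\le2\BREV(D)$.
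\end{proof}

\paragraph{A Tight Lower Bound.}
We repeat the example of \cite[Theorem~3.4]{Huang}. For $0<\eta<1$, let $V_1$
be uniform on $[1-\eta,1]$, and let $\Pr[V_2\ge t]=1/(1+t)$ for $t\ge0$. Both
values are atomless, and their revenue curves $q(1-\eta q)$ and $1-q$ are
concave. Since $r_1\ge1-\eta$ and $r_2=1$, we have $\REV(D)\ge2-\eta$. A bundle
price $t\ge1$ earns at most $t\Pr[V_2\ge t-1]=1$, and a lower price earns less
than $1$. So $0<\BREV(D)\le1$ and $\REV(D)\ge(2-\eta)\BREV(D)$. This completes
the proof of Theorem~\ref{thm:regular}.

\subsection{Beyond Regularity}

Regularity entered only through~\eqref{eq:odds}. This weaker condition is known
as the inscribed triangle property~\cite[Appendix~D]{HR} or
quasi-regularity~\cite{FengJin}, and Huang's scalar lemma uses its differential
form. Independence of the items entered only through~\eqref{eq:scaling}, which
survives many transformations that create correlation.

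\begin{corollary}\label{cor:correlated}
Let $Z\in\R_+^k$ have independent coordinates that satisfy~\eqref{eq:odds}. Let
$f:\R_+^k\to\R_+^m$ be Borel and nondecreasing, with
$f(\lambda z)\le\lambda f(z)$ for all $z$ and all $\lambda>1$. Then the
distribution $D$ of $V:=f(Z)$ satisfies $\REV(D)\le\BSPA_2(D)\le2\BREV(D)$.
\end{corollary}

\begin{proof}
If $A$ is increasing, then so is $f^{-1}(A)$, and
$\Pr[\lambda V\in A]\ge\Pr[\lambda Z\in f^{-1}(A)]$. Raising $b$
preserves~\eqref{eq:scaling}. So Lemma~\ref{lem:scaling} for $Z$
gives~\eqref{eq:scaling} for $V$, and the proof above applies unchanged.
\end{proof}

For example, the items may share a common component, as in $V_j=Z_0+Z_j$ or
$V_j=\max\{Z_0,Z_j\}$.

\section{A Projection Bound for Simple Auctions}\label{sec:general}

For Theorem~\ref{thm:general}, we set one value to zero instead of scaling.
Write $(0,v_{-j})$ for $v$ with its $j$th coordinate replaced by $0$.
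Logarithms are natural, and $0\log0:=0$.

\begin{lemma}\label{lem:zeroing}
Let $V$ have independent nonnegative coordinates, and let $B$ be decreasing.
Then $P:=\Pr[V\in B]$ and $P_j:=\Pr[(0,V_{-j})\in B]$ satisfy
$\sum_j(P_j-P)\ge-P\log P$.
\end{lemma}

\begin{proof}
Induct on $m$. For $m=0$, both sides vanish because $P\in\{0,1\}$. For $m\ge1$,
we may assume $P>0$, since $P_j\ge P$ for all $j$. Let
$h(s):=\Pr[(s,V_2,\ldots,V_m)\in B]$, so that $\E[h(V_1)]=P$ and
$h\le h(0)=P_1$. Applying the induction hypothesis to the sections of $B$ and
averaging over $V_1$ gives
\[
 \sum_{j\ge2}(P_j-P)\ge-\E[h(V_1)\log h(V_1)]\ge-P\log P_1.
\]
Now add $P_1-P\ge P\log(P_1/P)$.
\end{proof}

The remaining steps are those of \cite[Theorem~4.3 and Lemma~4.4]{Huang},
written for level sets. They use one outside fact: a truthful, individually
rational mechanism that sells item $j$ alone earns at most
$r_j$~\cite{Myerson}.

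\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix a menu with bounded $w$, an item $j$, and the values $v_{-j}$. Form a
one-item menu in which the option $(y,c)$ gives item $j$ with probability $y_j$
at price $c+\sum_{i\ne j}(1-y_i)v_i-w(0,v_{-j})$. By~\eqref{eq:w}, these prices
are nonnegative and one of them is zero. Moreover, the original choice of $v$
remains optimal for the value $v_j$, and its new price is
$w(v)-w(0,v_{-j})-(1-x_j(v))v_j$. By independence, this price has expectation
at most $r_j$. Summing over $j$ and using
$\sum_j(1-x_j(v))v_j=w(v)-p(v)$, we obtain
\[
 \E[p(V)]-\SREV(D)\le\E[w(V)]-\sum_j\E[w(V)-w(0,V_{-j})].
\]

Write these expectations as integrals over thresholds $t$, and apply
Lemma~\ref{lem:zeroing} to $\{w\le t\}$. With $a_t:=\Pr[w(V)>t]$, the right
side is at most
\[
 \int_0^\infty\bigl(a_t+(1-a_t)\log(1-a_t)\bigr)\,dt
 =\sum_{k\ge2}\frac1{k(k-1)}\int_0^\infty a_t^k\,dt.
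\]
Since $a_t\le\Pr[S>t]\le\min\{1,\BREV(D)/t\}$, the $k$th integral is at most
$\frac{k}{k-1}\BREV(D)$. The sum is therefore at most
$\sum_{k\ge2}(k-1)^{-2}\BREV(D)=\frac{\pi^2}{6}\BREV(D)$.
\end{proof}

\section{Conclusion and Discussion}

The Bulow--Klemperer theorem for bundling follows from one incentive constraint
and the growth of odds under scaling. We have not revisited the other results
of~\cite{Huang}: the bound in terms of ironing areas, the lower bound of
$2.11$, and the logarithmic lower bound on competition. It would be interesting
to know which other correlated distributions satisfy~\eqref{eq:scaling}, since
one extra bidder suffices for each of them.

\begin{thebibliography}{99}
\small

\bibitem{Armstrong}
M.~Armstrong. Multiproduct nonlinear pricing.
\emph{Econometrica} 64(1):51--75, 1996.

\bibitem{BILW}
M.~Babaioff, N.~Immorlica, B.~Lucier, and S.~M. Weinberg. A simple and
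approximately optimal mechanism for an additive buyer.
\emph{J. ACM} 67(4), Article 24, 2020.

\bibitem{Beyhaghi}
H.~Beyhaghi, L.~Cai, Y.~Feng, Y.~Li, and S.~M. Weinberg. Competition complexity
in multi-item auctions: beyond VCG and regularity. \emph{EC}, 2025.
arXiv:2506.09291.

\bibitem{BEM}
Z.~W. Birnbaum, J.~D. Esary, and A.~W. Marshall. A stochastic characterization
of wear-out for components and systems.
\emph{Ann. Math. Statist.} 37(4):816--825, 1966.

\bibitem{Bobkov}
S.~G. Bobkov. Extremal properties of half-spaces for log-concave distributions.
\emph{Ann. Probab.} 24(1):35--48, 1996.

\bibitem{BobkovHoudre}
S.~G. Bobkov and C.~Houdr\'e. Some connections between isoperimetric and
Sobolev-type inequalities. \emph{Mem. Amer. Math. Soc.} 129(616), 1997.

\bibitem{BK}
J.~Bulow and P.~Klemperer. Auctions versus negotiations.
\emph{Amer. Econ. Rev.} 86(1):180--194, 1996.

\bibitem{Eden}
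A.~Eden, M.~Feldman, O.~Friedler, I.~Talgam-Cohen, and S.~M. Weinberg. The
competition complexity of auctions: a Bulow--Klemperer result for
multi-dimensional bidders. \emph{EC}, 2017.

\bibitem{FFR}
M.~Feldman, O.~Friedler, and A.~Rubinstein. 99\% revenue via enhanced
competition. \emph{EC}, 2018.

\bibitem{FengJin}
Y.~Feng and Y.~Jin. Beyond regularity: simple versus optimal mechanisms,
revisited. arXiv:2411.03583, 2024.

\bibitem{GH}
Y.~Giannakopoulos and J.~Hahn. On the power of determinism in multi-item
auctions. arXiv:2609.35711, version of November 3, 2026.

\bibitem{HartNisan}
S.~Hart and N.~Nisan. Approximate revenue maximization with multiple items.
\emph{J. Econ. Theory} 172:313--347, 2017.

\bibitem{HR}
J.~D. Hartline and T.~Roughgarden. Optimal platform design. Manuscript, 2014.

\bibitem{Huang}
Y.~Huang. A Bulow--Klemperer theorem for bundling and improved approximation
bounds for simple auctions. arXiv:2610.24973, 2026.

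\bibitem{LiYao}
X.~Li and A.~C.-C. Yao. On revenue maximization for selling multiple
independently distributed items. \emph{PNAS} 110(28):11232--11237, 2013.

\bibitem{LW}
L.~H. Loomis and H.~Whitney. An inequality related to the isoperimetric
inequality. \emph{Bull. Amer. Math. Soc.} 55:961--962, 1949.

\bibitem{MSL}
W.~Ma and D.~Simchi-Levi. Reaping the benefits of bundling under high
production costs. \emph{AISTATS}, 2021.

\bibitem{MooreShannon}
E.~F. Moore and C.~E. Shannon. Reliable circuits using less reliable relays.
\emph{J. Franklin Inst.} 262:191--208, 281--297, 1956.

\bibitem{Myerson}
R.~B. Myerson. Optimal auction design.
\emph{Math. Oper. Res.} 6(1):58--73, 1981.

\end{thebibliography}

\end{document}
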